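\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cy}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{as}{Condition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{\bf Confidence Regions for a Large Partial Correlation Matrix under Unrestricted Separable Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inference for a sparse Gaussian graphical model on $p$ variables from one $n\times p$ data matrix with separable covariance. Available procedures restrict the dependence among the $n$ rows. We show that no restriction is needed. A weighted node-wise Lasso estimator of the partial correlations is proposed whose distribution is the same for every row covariance matrix, however ill conditioned. We derive a Gaussian approximation for its maximum error and obtain simultaneous confidence regions by a parametric bootstrap. The procedure runs in polynomial time and, when $n\le p$, needs only the sparsity used for independent data. It performs as if $n-n^2/p+n^3/(3p^2)$ independent observations were available when $n\le p$, and $p/3$ when $n\ge p$, up to a relative loss that can be made arbitrarily small. A matching lower bound shows that its variance cannot be improved. Tests of structure and exact recovery of the graph follow.
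\end{abstract}

\section{Introduction}

Many data sets in economics, genomics and brain imaging consist of a single large matrix. Its columns are the variables whose network is of interest, and its rows are time points, locations or related individuals. The rows are seldom independent. They may contain trends, long memory or bursts of volatility, and they may have no natural order. As the matrix is observed only once, assumptions on this dependence are hard to check.

With independent rows, inference for a sparse $p\times p$ precision matrix $\Omega$ is well understood. Building on the node-wise regressions of Meinshausen and B\"uhlmann (2006), Liu (2013) and Ren et al.\ (2015) obtained asymptotically normal statistics for its entries. The latter paper requires $s\log p=o(n^{1/2})$, where $s$ is the largest number of nonzero entries in a row of $\Omega$. Chang et al.\ (2018) built simultaneous confidence regions for rapidly mixing time series. Zhai, Kolar and Wu (2026) allowed long memory, but their results for precision matrices concern low dimensions.

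The usual model for a single matrix is the separable one, in which the covariance of the data is the Kronecker product of $\Sigma=\Omega^{-1}$ and an $n\times n$ row covariance $\Psi$. Zhou (2014) proved that $\Omega$ can be estimated from one matrix if $\Psi$ has eigenvalues bounded away from zero and infinity and $\Psi^{-1}$ is sparse. Chen and Liu (2019) developed tests for the entries of $\Omega$, with a variance correction found by thresholding an estimate of $\Psi$. Xia and Li (2017) whitened the data by $\Psi$ or by an accurate estimate of it. Liu et al.\ (2024) gave simultaneous confidence regions for partial correlations, again through an estimate of $\Psi$.

It has remained open whether such inference is possible when nothing is assumed about $\Psi$. The difficulty is that $\Psi$ has $n(n+1)/2$ free parameters and cannot be estimated consistently in spectral norm unless $n/p\to0$. For a low-dimensional parameter in $\Sigma$, McCullagh (2008) found that the information in the profile likelihood is proportional to $n(p-n)$ and vanishes for $n\ge p$. Hoff (2016) showed that in the latter case every test invariant under all nonsingular transformations of the rows is trivial. (Both authors use the transposed convention.) McCullagh also wrote down the likelihood for the smaller group of triangular transformations, and left its information unevaluated. That likelihood is not concave in $\Omega$, and the theory of the Lasso does not apply to it directly.

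This paper answers the question affirmatively and determines the exact cost of an unrestricted $\Psi$. Put
\begin{equation}\label{eq:N}
\nu(x)=x-\frac{x^2}{p}+\frac{x^3}{3p^2}=\frac p3\Big\{1-\Big(1-\frac xp\Big)^3\Big\},\qquad N_*=\nu(n\wedge p).
\end{equation}
We construct confidence regions for any set of partial correlations, with coverage converging to the nominal level uniformly over all $\Psi$. If $s\log p=o\{(n\wedge p)^{1/2}\}$, the minimax mean squared error for the Fisher transform of a partial correlation is $\{1+o(1)\}/N_*$, and our estimator comes within any prescribed factor of it. When $n\le p$, we have $n/3\le N_*\le n$. Complete ignorance of the dependence therefore costs at most a factor of three in sample size, and nothing to first order when $n/p\to0$.

The construction regresses each pair of columns on the remaining ones, as in Ren et al.\ (2015), but by generalized least squares with a Lasso penalty. The weight matrix is computed from the remaining columns alone. It is not a consistent estimator of $\Psi^{-1}$, and it need not be. It cancels $\Psi$ exactly, it is independent of the regression errors after this cancellation, and it can be chosen so that the residual correlation reproduces the score of the triangular likelihood. To pass from a uniform expansion of residual-based estimators to confidence regions we use Gaussian approximation and a parametric bootstrap, the scheme of Chang et al.\ (2018), with the smoothing tools of Chernozhukov, Chetverikov and Kato (2013, 2015).

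Section 2 describes the model. Section 3 gives the procedure and its properties, and Section 4 applies them to testing and support recovery. Proofs are in the Appendix. For a vector, $|\cdot|_q$ is the $L_q$-norm. For a matrix, $|\cdot|_\infty$ is the largest absolute entry, $\|\cdot\|_\infty$ the largest absolute row sum and $\|\cdot\|_2$ the spectral norm. We write $X_J$ for the columns of $X$ indexed by $J$, and $F\preceq G$ if $G-F$ is positive semidefinite.

\section{Preliminaries}

Let $Y$ be an $n\times p$ matrix with independent rows $y_1,\ldots,y_n\sim N(0,\Sigma)$, and let $\Omega=\Sigma^{-1}=(\omega_{jk})$. We observe the matrix
\begin{equation}\label{eq:model}
X=LY
\end{equation}
with rows $x_1,\ldots,x_n$, where $L$ is an unknown invertible lower triangular matrix. It may be random, and it may depend on $Y$ in any way.

\begin{ex}(Matrix normal data)
Suppose that $X$ is centered Gaussian with ${\rm Cov}(X_{tj},X_{uk})=\Psi_{tu}\Sigma_{jk}$, where $\Psi$ is any positive definite matrix. Then (\ref{eq:model}) holds with $L$ the Cholesky factor of $\Psi$. This is true for every fixed ordering of the rows, so no time order is required. A common unknown mean of the rows can be removed by differencing, at the cost of one row.
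\end{ex}

\begin{ex}(Time series with common dynamics)
Let $x_t=\sum_{u<t}\phi_{tu}x_u+\sigma_ty_t$, where $\phi_{tu}$ and $\sigma_t\ne0$ are arbitrary random scalars. Then (\ref{eq:model}) holds. This covers unit and explosive roots, fractional integration, structural breaks, threshold dynamics and stochastic volatility, provided that they are shared by the $p$ components. Elliptical innovations without any finite moment are also covered.
\end{ex}

The scale of $\Omega$ is not identified, but the partial correlations and their Fisher transforms
\[
\rho_{jk}=-\omega_{jk}/(\omega_{jj}\omega_{kk})^{1/2},\qquad \theta_{jk}=\artanh\rho_{jk}
\]
do not depend on it. Let $\cS$ be a set of $r$ pairs $j<k$, and write $\theta_\cS=(\theta_{jk})_{(j,k)\in\cS}$ and $\ell=\log(er)$. We seek regions $\mathcal C_{\cS,\alpha}$ such that
\begin{equation}\label{eq:goal}
\sup_{L}\ \sup_{0<\alpha<1}\big|\PP(\theta_\cS\in\mathcal C_{\cS,\alpha})-(1-\alpha)\big|\to0,
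\end{equation}
where the first supremum is over all mechanisms allowed in (\ref{eq:model}).

\section{Main results}

\subsection{Estimation of the partial correlations}

Fix $\eta\in(0,1)$ and put
\[
m=n\wedge\lfloor(1-\eta)p\rfloor,\qquad N=\nu(m),\qquad \ve=(m^{-1}\log p)^{1/2},\qquad\lambda=C_0\ve .
\]
By (\ref{eq:N}), $m/3\le N\le m$. Moreover $N=N_*$ if $n\le(1-\eta)p$, and $N/N_*\ge1-\eta^3-o(1)$ in all cases. The choice $\eta=0.1$ thus retains about $99.9\%$ of $N_*$. The procedure uses the first $m$ rows, and $X$ and $Y$ denote these rows except in the lower bound of Section 3.3.

Given an $m\times m$ positive definite weight matrix $B$, the \emph{$B$-Lasso} of column $l$ on the columns in $J$ is
\[
\wh\beta_l\in\arg\min_\beta\big\{m^{-1}(X_l-X_J\beta)^\T B(X_l-X_J\beta)+2\lambda|\beta|_1\big\},
\]
and its residual is $\wh e_l=X_l-X_J\wh\beta_l$. For a pair $A=\{j,k\}$, let $J=\{1,\ldots,p\}\setminus A$. We estimate $\theta_{jk}$ in three steps.

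\begin{description}
\item[Step 1.] For each $l\in J$, run the $B_l$-Lasso of column $l$ on $J\setminus l$, where $B_l=p(X_{J\setminus l}X_{J\setminus l}^\T)^{-1}$, and let $\wh\sigma_l^2=\wh e_l^{\,\T}B_l\wh e_l/m$. Let $\widetilde\Omega$ be the matrix whose $l$-th row has diagonal entry $1/\wh\sigma_l^2$ and off-diagonal entries $-\wh\beta_l/\wh\sigma_l^2$. Let $\wh\Omega_{(J)}$ be a symmetric matrix nearest to $\widetilde\Omega$ in $\|\cdot\|_\infty$. If it is undefined or not positive definite, use the identity instead.

\item[Step 2.] Let $\wh G_t$ be the leading $t\times t$ block of $X_J\wh\Omega_{(J)}X_J^\T$, and let $[\wh G_t^{-1}]$ be its inverse padded with zeros to size $m\times m$. Set
\begin{equation}\label{eq:B}
\wh B=\sum_{t=1}^mc_t\Big(1-\frac tp\Big)^2[\wh G_t^{-1}],\qquad c_t=2\ \ (t<m),\qquad c_m=p-m+1 .
\end{equation}

\item[Step 3.] Run the $\wh B$-Lasso of columns $j$ and $k$ on $J$, and set
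\[
\wh\theta_{jk}=\artanh\frac{\wh e_j^{\,\T}\wh B\wh e_k}{(\wh e_j^{\,\T}\wh B\wh e_j)^{1/2}(\wh e_k^{\,\T}\wh B\wh e_k)^{1/2}},
\]
truncated to $[-\log p,\log p]$ and taken to be zero if the denominator vanishes.
\end{description}

Ties in each minimization are broken by a fixed measurable rule depending only on the objective function. The weight in Step 1 is the preconditioner of Jia and Rohe (2015), and the symmetrization is the linear program of Yuan (2010). In (\ref{eq:B}), the $c_t$ are the coefficients in the score of the triangular likelihood, and the factor $(1-t/p)^2$ compensates for leaving out columns $j$ and $k$. Each pair requires $p$ Lasso fits and one linear program. Our assumptions concern $\Omega$ only.

\begin{as}\label{as:eig}
The eigenvalues of $\Omega$ lie in $[K^{-1},K]$ for a constant $K>1$.
\end{as}

\begin{as}\label{as:sparse}
Each row of $\Omega$ has at most $s$ nonzero entries, where $s\ge2$.
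\end{as}

Throughout, $C_0$ is any constant exceeding a threshold determined by $K$ and $\eta$. The letters $c$, $c_0$ and $C$ denote positive constants depending only on $K$, $\eta$ and $C_0$.

To describe the leading term of the error, let $Z=Y\Omega^{1/2}$, which has independent standard normal entries. Let $\Pi_t$ be the orthogonal projection of $\mathbb R^p$ onto the span of its first $t$ rows. Let $v_j$ be the $j$-th column of $\Omega^{1/2}$ normalized to unit length, so that $v_j^\T v_k=-\rho_{jk}$. Define
\begin{equation}\label{eq:MH}
M=\sum_{t=1}^mc_t\Pi_t,\qquad H_{jk}=\frac{v_jv_k^\T+v_kv_j^\T+\rho_{jk}(v_jv_j^\T+v_kv_k^\T)}{2(1-\rho_{jk}^2)} .
\end{equation}

\begin{proposition}\label{pro:1}
The estimator $\wh\theta_{jk}$ takes the same value on $X=LY$ as on $Y$. Under Conditions {\rm\ref{as:eig}} and {\rm\ref{as:sparse}}, if $s\ve\le c_0$, then with probability at least $1-Cp^{-2}$,
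\[
\max_{j<k}\big|\wh\theta_{jk}-\theta_{jk}-N^{-1}\tr(H_{jk}M)\big|\le\frac{Cs\log p}{m}
\qquad\text{and}\qquad\max_{j<k}|\wh\theta_{jk}-\theta_{jk}|\le C\ve .
\]
\end{proposition}

The remainder has the same order as for $m$ independent observations. The error of the weight matrix enters only at second order, because $\wh B$ does not use columns $j$ and $k$. No splitting of the rows is needed.

\subsection{Confidence regions}

Let $R$ be the correlation matrix with off-diagonal entries $R_{jk}=-\rho_{jk}$. Let $\Lambda$ be a symmetric matrix with independent entries on and above the diagonal, distributed as $N(0,2)$ on the diagonal and $N(0,1)$ above it. With $W=R^{1/2}\Lambda R^{1/2}$, define the Gaussian vector $\xi=(\xi_{jk})_{(j,k)\in\cS}$ by
\begin{equation}\label{eq:xi}
\xi_{jk}=\frac{W_{jk}-R_{jk}(W_{jj}+W_{kk})/2}{1-R_{jk}^2}.
\end{equation}
Its components have unit variance. It is also the classical limit for transformed sample partial correlations from independent data of fixed dimension.

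\begin{theorem}\label{tm:1}
Under Conditions {\rm\ref{as:eig}} and {\rm\ref{as:sparse}}, for every $L$ in {\rm(\ref{eq:model})} and every $\cS$,
\[
\sup_{x\ge0}\big|\PP\big(N^{1/2}|\wh\theta_\cS-\theta_\cS|_\infty\le x\big)-\PP(|\xi|_\infty\le x)\big|
\le C\Big(\frac{\ell^{13}}{m}\Big)^{1/8}+Cs\log p\,\Big(\frac{\ell}{m}\Big)^{1/2}.
\]
\end{theorem}

\begin{remark}
For one pair, $\wh\theta_{jk}\pm z_{1-\alpha/2}N^{-1/2}$ is an asymptotically exact interval whenever $s\log p=o(m^{1/2})$, where $z_{1-\alpha/2}$ is the normal quantile. No variance has to be estimated and no bandwidth has to be chosen. For $n\le p$, this is the sparsity condition of Ren et al.\ (2015) for independent data. We have not tried to optimize the power of $\ell$.
\end{remark}

To calibrate a simultaneous region, restrict attention to the variables that appear in $\cS$. Let $\wh R$ be a correlation matrix nearest in $|\cdot|_\infty$ to the matrix with unit diagonal and off-diagonal entries $-\tanh\wh\theta_{jk}$. Finding it is a semidefinite program. Generate $\wh\xi$ by (\ref{eq:xi}), with $\wh R$ in place of $R$ and $\Lambda$ independent of the data. (A component with a vanishing denominator is set to zero.) Let $\wh q_\alpha$ be the conditional $(1-\alpha)$-quantile of $|\wh\xi|_\infty$, which can be evaluated by simulation, and put
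\[
\mathcal C_{\cS,\alpha}=\big\{a\in\mathbb R^r:N^{1/2}|\wh\theta_\cS-a|_\infty\le\wh q_\alpha\big\}.
\]
Applying $\tanh$ to each coordinate gives a region for the partial correlations themselves.

\begin{theorem}\label{tm:2}
Suppose that $\ell^{13}=o(m)$ and $s^2\ell(\log p)^2=o(m)$. Then {\rm(\ref{eq:goal})} holds uniformly over all $\Omega$ satisfying Conditions {\rm\ref{as:eig}} and {\rm\ref{as:sparse}}.
\end{theorem}

\begin{remark}
Without weighting, the residual correlation of Chen and Liu (2019) has effective sample size $(\tr\Psi)^2/\tr(\Psi^2)$ under the null hypothesis. For an autoregression with coefficient $0.9$ this is about $0.10n$. For a random walk, which their theory does not cover, the same expression tends to $3/2$. When $p=2n$, our effective sample size is $7n/12$ in both cases.
\end{remark}

\subsection{Efficiency}

Fix $\Omega$ and a pair $A=\{j,k\}$ with complement $J$. The conditional covariance of the components in $A$ given those in $J$ can be written as
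\begin{equation}\label{eq:path}
D\begin{pmatrix}\cosh\theta&\sinh\theta\\ \sinh\theta&\cosh\theta\end{pmatrix}D,
\end{equation}
where $D$ is a positive diagonal matrix and $\theta=\theta_{jk}$. Let $\Omega_\theta$ be the precision matrix obtained by varying $\theta$ while keeping $D$, the law of the components in $J$ and the regression coefficients of $A$ on $J$ fixed. In the next theorem, $\widetilde\theta$ ranges over all estimators based on all $n$ rows.

\begin{theorem}\label{tm:3}
{\rm(i)} In the matrix normal model of Example 1, for all $\theta_0\in\mathbb R$ and $h>0$,
\[
\inf_{\widetilde\theta}\ \sup_{|\theta-\theta_0|\le h}\ \sup_\Psi\ \E_{\Omega_\theta,\Psi}(\widetilde\theta-\theta)^2\ge\frac1{N_*+\pi^2/h^2}.
\]
{\rm(ii)} If $s\log p=o\{(n\wedge p)^{1/2}\}$, then
\[
\sup_{\Omega,\Psi}\E(\wh\theta_{jk}-\theta_{jk})^2\le\frac{1+o(1)}N
\qquad\text{and}\qquad
\inf_{\widetilde\theta}\sup_{\Omega,\Psi}\E(\widetilde\theta-\theta_{jk})^2=\frac{1+o(1)}{N_*},
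\]
where $\Omega$ satisfies Conditions {\rm\ref{as:eig}} and {\rm\ref{as:sparse}} and $\Psi$ is any positive definite matrix.
\end{theorem}

\begin{remark}
The optimality is in the worst case over $\Psi$. If $n$ is much larger than $p$ and the rows are known to be weakly dependent, methods that use this knowledge give shorter intervals. Separability is essential to our argument, so the results complement those for mixing time series, in which the components may have different dynamics.
\end{remark}

\section{Applications}

\subsection{Testing structures of $\Omega$}

Bandedness, the absence of edges between two communities and similar hypotheses have the form $H_0:\omega_{jk}=0$ for all $(j,k)\in\cS$. We reject $H_0$ when $0\notin\mathcal C_{\cS,\alpha}$.

\begin{cy}\label{cy:1}
Fix $\alpha\in(0,1)$ and assume the conditions of Theorem {\rm\ref{tm:2}}. Uniformly in $L$, the rejection probability tends to $\alpha$ under $H_0$, and tends to one if $N^{1/2}|\theta_\cS|_\infty-\{2\log(2r/\alpha)\}^{1/2}\to\infty$.
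\end{cy}

\subsection{Support recovery}

Let $\cS$ contain all pairs. We estimate the edge set $\mathcal M_0=\{(j,k)\in\cS:\omega_{jk}\ne0\}$ by $\wh{\mathcal M}=\{(j,k)\in\cS:N^{1/2}|\wh\theta_{jk}|>\wh q_\alpha\}$. By Theorem \ref{tm:2}, the probability of including any false edge is at most $\alpha+o(1)$.

\begin{cy}\label{cy:2}
Assume Conditions {\rm\ref{as:eig}} and {\rm\ref{as:sparse}}, $(\log p)^{13}=o(m)$ and $s^2(\log p)^3=o(m)$. Let $\alpha\to0$ with $\log(1/\alpha)=o(\log p)$. If $|\theta_{jk}|\ge(4+\delta)(N^{-1}\log p)^{1/2}$ on $\mathcal M_0$ for a fixed $\delta>0$, then $\PP(\wh{\mathcal M}=\mathcal M_0)\to1$ uniformly in $L$.
\end{cy}

\section*{Appendix}

We first verify the invariance asserted in Proposition \ref{pro:1}. Replacing $Y$ by $LY$ changes $B_l$ to $L^{-\T}B_lL^{-1}$. Hence $X^\T B_lX$, and with it the output of Step 1, is unchanged. Since $L$ is lower triangular, $\wh G_t$ becomes $L_t\wh G_tL_t^\T$, where $L_t$ is the leading block of $L$. Therefore $[\wh G_t^{-1}]$ becomes $L^{-\T}[\wh G_t^{-1}]L^{-1}$, so $X^\T\wh BX$ and the output of Step 3 are unchanged. In all upper bounds we may thus take $X=Y$.

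Until the end of the proof of Proposition \ref{pro:1}, assume Conditions \ref{as:eig} and \ref{as:sparse} and $s\ve\le c_0$, with $c_0$ sufficiently small. In particular $m$ and $p$ are large. Each probabilistic bound below fails with probability at most $Cp^{-6}$, and at most $Cp^4$ such bounds are used over all pairs and indices. They therefore hold simultaneously with probability at least $1-Cp^{-2}$, and the statements are made on this event. All $O(\cdot)$ terms are uniform, and for $2\times2$ matrices they are understood entrywise. We use three standard facts.

\begin{itemize}
\item[(F1)] If $|J|\ge p-3$, the eigenvalues of $Y_JY_J^\T$ lie in $[cp,Cp]$. Indeed $m\le(1-\eta)p$, and the singular values of an $m\times q$ standard Gaussian matrix with $m\le q$ lie within $m^{1/2}+x$ of $q^{1/2}$ with probability at least $1-2e^{-x^2/2}$ (Vershynin, 2018, Section 7.3).

\item[(F2)] Let $(u,u')$ be an $m\times2$ matrix with independent, identically distributed, centered Gaussian rows, having bounded variances and covariance $\gamma$. If it is independent of a symmetric matrix $F$, then $|u^\T Fu'-\gamma\tr F|\le C\|F\|_2m\ve$. This follows by polarization from the Hanson--Wright inequality (Vershynin, 2018, Theorem 6.2.1). In particular $|Y_l|_2^2\le Cm$ for each $l$.

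\item[(F3)] For all $x\in\mathbb R^p$, $m^{-1/2}|Yx|_2\ge c|x|_2-C\ve|x|_1$. This fails with probability at most $Ce^{-cm}$ (Raskutti, Wainwright and Yu, 2010, Theorem 1).
\end{itemize}

\begin{lemma}\label{la:lasso}
Suppose that $Y_l=Y_I\beta_l+e_l$, where $\beta_l$ has at most $3s$ nonzero entries and $e_l\sim N(0,\sigma_l^2I_m)$ is independent of $Y_I$, with $\sigma_l^2\le K$. Let $B$ be a function of $Y_I$. On the event that its eigenvalues lie between two positive constants depending only on $K$ and $\eta$, the $B$-Lasso satisfies $|\wh\beta_l-\beta_l|_1\le Cs\ve$. For two such regressions with the same $I$ and $B$, possibly with $l=l'$,
\[
|\wh e_l^{\,\T}B\wh e_{l'}-e_l^\T Be_{l'}|\le Cms\ve^2 .
\]
\end{lemma}

\noindent{\bf Proof:} Given $Y_I$, each component of $Y_I^\T Be_l/m$ is centered normal, with variance at most $C/m$ by (F2). Hence $|Y_I^\T Be_l/m|_\infty\le\lambda/2$ if $C_0$ is large enough. Let $\Delta_l=\wh\beta_l-\beta_l$, and let $\mathcal I$ be the support of $\beta_l$. Comparing the objective at $\wh\beta_l$ and $\beta_l$ gives
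\[
m^{-1}\Delta_l^\T Y_I^\T BY_I\Delta_l+\lambda|\Delta_{l,\mathcal I^c}|_1\le3\lambda|\Delta_{l,\mathcal I}|_1 .
\]
Thus $|\Delta_l|_1\le4(3s)^{1/2}|\Delta_l|_2$. By (F3), the quadratic term is then at least $c|\Delta_l|_2^2$. It follows that $|\Delta_l|_2\le Cs^{1/2}\ve$, that $|\Delta_l|_1\le Cs\ve$, and that the quadratic term is at most $Cs\ve^2$. Now expand $\wh e_l=e_l-Y_I\Delta_l$. The two cross terms sum to at most $m\lambda(|\Delta_l|_1+|\Delta_{l'}|_1)/2$ in absolute value, and the remaining term is bounded by the Cauchy--Schwarz inequality. $\hfill\Box$

\begin{lemma}\label{la:pilot}
Let $\Omega_{(J)}=\Sigma_{JJ}^{-1}$ and $\kappa=p\tr\{(Y_JY_J^\T)^{-1}\}/m$. Then $c\le\kappa\le C$ and
\[
(1-Cs\ve)\Omega_{(J)}\preceq\kappa\wh\Omega_{(J)}\preceq(1+Cs\ve)\Omega_{(J)} .
\]
\end{lemma}

\noindent{\bf Proof:} The matrix $\Omega_{(J)}=\Omega_{JJ}-\Omega_{JA}\Omega_{AA}^{-1}\Omega_{AJ}$ has eigenvalues in $[K^{-1},K]$ and at most $3s$ nonzero entries in each row. In the population regression of column $l$ on $J\setminus l$, let $\beta_l$ be the coefficient and $\sigma_l^2$ the error variance. The $l$-th row of $\Omega_{(J)}$ then has diagonal entry $1/\sigma_l^2$ and off-diagonal entries $-\beta_l/\sigma_l^2$.

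By (F1), $\kappa$ and the eigenvalues of $B_l$ are bounded above and below. Lemma \ref{la:lasso} and (F2) give $|\wh\beta_l-\beta_l|_1\le Cs\ve$ and $\wh\sigma_l^2=\sigma_l^2\tr(B_l)/m+O(\ve)$. The difference $B_l-p(Y_JY_J^\T)^{-1}$ has rank at most one and bounded norm, so $\tr(B_l)/m=\kappa+O(1/m)$. Therefore $\wh\sigma_l^2=\kappa\sigma_l^2\{1+O(\ve)\}$.

Each row of $\Omega_{(J)}$ has $L_1$-norm at most $K(3s)^{1/2}$, and hence $\|\kappa\widetilde\Omega-\Omega_{(J)}\|_\infty\le Cs\ve$. Since $\Omega_{(J)}/\kappa$ is symmetric, the symmetrization at most doubles this bound. For symmetric matrices $\|\cdot\|_2\le\|\cdot\|_\infty$, and the claim follows. $\hfill\Box$

\medskip

We next introduce coordinates adapted to $A=\{j,k\}$. Write $\rho=\rho_{jk}$ and
\[
f_\pm=\frac{v_j\pm v_k}{\{2(1\mp\rho)\}^{1/2}},\qquad a=\frac{f_++f_-}{\sqrt2},\qquad a'=\frac{f_+-f_-}{\sqrt2}.
\]
Both $(f_+,f_-)$ and $(a,a')$ are orthonormal pairs, and expanding the products shows that
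\begin{equation}\label{eq:H}
2H_{jk}=f_+f_+^\T-f_-f_-^\T=aa'^\T+a'a^\T .
\end{equation}
In particular $\tr H_{jk}=0$ and $\tr H_{jk}^2=1/2$.

The errors in the regression of $Y_A$ on $Y_J$ form the matrix $E=Y\Omega_A\Omega_{AA}^{-1}$. It is independent of $Y_J$, and its rows have covariance $\Theta=\Omega_{AA}^{-1}$, with correlation $\rho$. Scaled to unit variance, its columns are $\bar e_j=Z(v_j+\rho v_k)/(1-\rho^2)^{1/2}$ and the analogous $\bar e_k$. Consequently
\begin{equation}\label{eq:white}
Zf_\pm=(\bar e_j\pm\bar e_k)/\{2(1\pm\rho)\}^{1/2}.
\end{equation}
Thus $g=Za$ and $g'=Za'$ are independent standard Gaussian vectors, independent of $Y_J$, and $E\Theta^{-1}E^\T=gg^\T+g'g'^\T$. Let $G_t$ and $B$ be defined as in Step 2, with $\Omega_{(J)}$ in place of $\wh\Omega_{(J)}$.

\begin{lemma}\label{la:oracle}
The eigenvalues of $B$ lie in $[c,C]$. Moreover
\[
\tr B=N\{1+O(\ve)\},\qquad g^\T Bg'=\tr(H_{jk}M)+O(m\ve^2).
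\]
\end{lemma}

\noindent{\bf Proof:} By (F1) and interlacing, the eigenvalues of every $G_t$ lie in $[cp,Cp]$. The first claim follows from $\sum_tc_t\le2p$ and $c_m(1-m/p)^2\ge\eta^3p$.

The matrix $G_t$ is standard Wishart with $p-2$ degrees of freedom. Each diagonal entry of $G_t^{-1}$ is therefore the reciprocal of a $\chi^2_{p-1-t}$ variable. As $p-t\ge\eta p$, chi-squared concentration gives
\begin{equation}\label{eq:trace}
\tr G_t^{-1}=\frac t{p-t}\{1+O(\ve)\}.
\end{equation}
The second claim follows from the identity $\sum_{t=1}^mc_tt(p-t)=m\{p^2-mp+(m^2-1)/3\}$.

For the third, let $Z_{[t]}$ and $U_t$ consist of the first $t$ rows of $Z$ and $(g,g')$. The block decomposition $Y\Omega Y^\T=Y_J\Omega_{(J)}Y_J^\T+E\Theta^{-1}E^\T$ shows that $Z_{[t]}Z_{[t]}^\T=G_t+U_tU_t^\T$. With $S_t=U_t^\T G_t^{-1}U_t$, the Woodbury identity yields
\[
(a,a')^\T\Pi_t(a,a')=U_t^\T(G_t+U_tU_t^\T)^{-1}U_t=I_2-(I_2+S_t)^{-1}.
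\]
Hence $a^\T\Pi_ta'=(S_t)_{12}/\det(I_2+S_t)$. By (F2) and (\ref{eq:trace}), $S_t=\{t/(p-t)\}I_2+O(m\ve/p)$. So $(S_t)_{12}=O(m\ve/p)$ and $\det(I_2+S_t)=(1-t/p)^{-2}\{1+O(\ve)\}$, which give
\[
a^\T\Pi_ta'=(1-t/p)^2g^\T[G_t^{-1}]g'+O(m\ve^2/p).
\]
Multiply by $c_t$, sum over $t$ and use (\ref{eq:H}). $\hfill\Box$

\bigskip

\noindent{\bf Proof of Proposition \ref{pro:1}:} Lemma \ref{la:pilot} implies $(1-Cs\ve)B\preceq\wh B/\kappa\preceq(1+Cs\ve)B$. For small $c_0$, the eigenvalues of $\wh B$ therefore lie between constants that do not depend on $C_0$. Since $\wh B$ is a function of $Y_J$, and the coefficients of $Y_j$ and $Y_k$ on $Y_J$ have at most $2s$ nonzero entries, Lemma \ref{la:lasso} applies in Step 3. It gives
\[
\wh\Theta:=(\wh e_j,\wh e_k)^\T\wh B(\wh e_j,\wh e_k)/\tr\wh B=E^\T\wh BE/\tr\wh B+O(s\ve^2).
\]
The matrix $F=\wh B/\tr\wh B-B/\tr B$ is independent of $E$, has trace zero and satisfies $\|F\|_2\le Cs\ve/m$. By (F2), $E^\T FE=O(s\ve^2)$. Another application of (F2) gives
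\[
\wh\Theta=E^\T BE/\tr B+O(s\ve^2)=\Theta+O(\ve).
\]
The function $\varphi(\Theta)=\artanh\{\Theta_{12}/(\Theta_{11}\Theta_{22})^{1/2}\}$ has bounded first and second derivatives near $\Theta$ by Condition \ref{as:eig}. Thus $\varphi(\wh\Theta)=\theta_{jk}+O(\ve)$. The truncation is inactive because $|\theta_{jk}|\le\log K$, and the second assertion follows.

As $\varphi$ is scale invariant, its derivative at $\Theta$ vanishes in the direction $\Theta$. Taylor's formula and (\ref{eq:white}) now yield
\[
\wh\theta_{jk}-\theta_{jk}=\frac{\bar e_j^\T B\bar e_k-\rho(\bar e_j^\T B\bar e_j+\bar e_k^\T B\bar e_k)/2}{(1-\rho^2)\tr B}+O(s\ve^2)=\frac{g^\T Bg'}{\tr B}+O(s\ve^2).
\]
Since $g^\T Bg'=O(m\ve)$ by (F2), Lemma \ref{la:oracle} completes the proof. $\hfill\Box$

\medskip

We need two facts about maxima in $\mathbb R^r$. First, for $x\in\mathbb R$ and $\delta>0$ there is a smooth function $f$ such that
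\begin{equation}\label{eq:smooth}
\mathbb I(|w|_\infty\le x)\le f(w)\le\mathbb I(|w|_\infty\le x+\delta),\qquad\sum|\partial^2f|\le\frac{C\ell}{\delta^2},\qquad\sum|\partial^3f|\le\frac{C\ell^2}{\delta^3}.
\end{equation}
The sums run over all partial derivatives of the given order, and the bounds hold at every point. One obtains $f$ by composing a smooth step with the soft maximum of the $2r$ numbers $\pm w_i$ (Chernozhukov, Chetverikov and Kato, 2013, Appendix A). Second, a centered Gaussian vector with unit variances satisfies
\begin{equation}\label{eq:anti}
\sup_x\PP(x<|\xi|_\infty\le x+\delta)\le C\delta\ell^{1/2}
\end{equation}
(Chernozhukov, Chetverikov and Kato, 2015, Theorem 3).

\begin{lemma}\label{la:clt}
The Kolmogorov distance between $N^{-1/2}\max_{A\in\cS}|\tr(H_AM)|$ and $|\xi|_\infty$ is at most $C(\ell^{13}/m)^{1/8}$.
\end{lemma}

\noindent{\bf Proof:} We may assume $\ell^{13}\le m$. By (\ref{eq:MH}) and the orthogonal invariance of $\Lambda$, the vector $\xi$ has the law of $\{\tr(H_A\Lambda)\}_{A\in\cS}$. Its covariance is thus $\Gamma=\{2\tr(H_AH_{A'})\}_{A,A'\in\cS}$.

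Let $q_1,\ldots,q_m$ be obtained from the rows of $Z$ by Gram--Schmidt orthonormalization. Put $P_t=I_p-\Pi_{t-1}$, with $\Pi_0=0$, and $d_t=p-t+1$. Then
\begin{equation}\label{eq:mart}
M=\sum_{t=1}^m(p+m+1-2t)q_tq_t^\T=mI_p+\sum_{t=1}^m(d_tq_tq_t^\T-P_t).
\end{equation}
Hence $\tr(H_AM)=\sum_tD_{t,A}$, where $D_{t,A}=d_tq_t^\T H_Aq_t-\tr(H_AP_t)$. Given $q_1,\ldots,q_{t-1}$, the vector $q_t$ is uniform on the unit sphere in the range of $P_t$. So the vectors $D_t=(D_{t,A})_{A\in\cS}$ are martingale differences. By the fourth moments of the uniform law on a sphere, their conditional covariances $V_t$ have entries
\[
V_{t,AA'}=\frac{2d_t}{d_t+2}\Big\{\tr(H_AP_tH_{A'}P_t)-\frac{\tr(H_AP_t)\tr(H_{A'}P_t)}{d_t}\Big\}.
\]
Let $(a,a')$ and $(b,b')$ be the orthonormal pairs attached to $A$ and $A'$ in (\ref{eq:H}). Since $d_t\ge\eta p$,
\[
V_{t,AA'}=(a^\T P_tb)(a'^\T P_tb')+(a^\T P_tb')(a'^\T P_tb)+O(1/p).
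\]
The projection $P_t$ is uniformly distributed among those of rank $d_t$. By concentration on the sphere and polarization, $u^\T P_tu'-(d_t/p)u^\T u'$ is sub-Gaussian with variance proxy $C/p$ for any unit vectors $u$ and $u'$. Put $\tau_t=\nu(t)-\nu(t-1)=(d_t/p)^2+O(1/p)$, so that $\sum_t\tau_t=N$. Taking a maximum over at most $4r^2$ pairs of vectors gives
\[
\E|V_t-\tau_t\Gamma|_\infty\le C(\ell/p)^{1/2}.
\]
Unconditionally $q_t$ is uniform on the unit sphere, so $p(u^\T q_t)^2$ is sub-exponential with bounded norm. Therefore $\E|D_t|_\infty^3\le C\ell^3$.

Let $\zeta_t\sim N(0,\tau_t\Gamma)$ be independent of one another and of $Z$. They satisfy $\E|\zeta_t|_\infty^3\le C\ell^3$. In $N^{-1/2}\sum_tD_t$, replace $D_t$ by $\zeta_t$ successively for $t=m,\ldots,1$. At each step expand the function $f$ of (\ref{eq:smooth}) around $N^{-1/2}(\sum_{u<t}D_u+\sum_{u>t}\zeta_u)$. The linear terms have mean zero, and the quadratic terms differ in conditional mean through $V_t-\tau_t\Gamma$. As $m\le3N$ and $m\le p$, summation gives
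\[
\Big|\E f\Big(N^{-1/2}\sum_tD_t\Big)-\E f(\xi)\Big|\le\frac{C\ell^{3/2}}{\delta^2m^{1/2}}+\frac{C\ell^5}{\delta^3m^{1/2}} .
\]
By (\ref{eq:smooth}) and (\ref{eq:anti}), the Kolmogorov distance exceeds this bound by at most $C\delta\ell^{1/2}$. Take $\delta=\ell^{9/8}m^{-1/8}\le1$. $\hfill\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{tm:1}:} We may assume $s\ve\le c_0$, since otherwise the bound exceeds one for large $C$. By Proposition \ref{pro:1}, with probability at least $1-Cp^{-2}$ the statistic $N^{1/2}|\wh\theta_\cS-\theta_\cS|_\infty$ differs from the maximum in Lemma \ref{la:clt} by at most $Csm^{-1/2}\log p$. The result follows from Lemma \ref{la:clt} and (\ref{eq:anti}), as $p^{-2}\le m^{-1/8}$. $\hfill\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{tm:2}:} Work on the event of Proposition \ref{pro:1}. Since $R$ is itself a correlation matrix, $|\wh R-R|_\infty\le C\ve$. We have ${\rm Cov}(W_{jk},W_{lh})=R_{jl}R_{kh}+R_{jh}R_{kl}$, and the off-diagonal entries of $R$ are bounded away from $\pm1$. By (\ref{eq:xi}), the conditional covariance $\wh\Gamma$ of $\wh\xi$ therefore satisfies $|\wh\Gamma-\Gamma|_\infty\le C\ve$.

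Gaussian interpolation gives $|\E\{f(\wh\xi)\mid X\}-\E f(\xi)|\le C\ve\ell/\delta^2$ for $f$ in (\ref{eq:smooth}). Use (\ref{eq:anti}) and optimize over $\delta$. The continuous distribution functions $\wh F$ of $|\wh\xi|_\infty$ given $X$ and $F$ of $|\xi|_\infty$ then satisfy
\[
\sup_x|\wh F(x)-F(x)|\le\gamma_m:=C(\ve\ell^2)^{1/3}.
\]
Here $\gamma_m\to0$, because $\ell^4\log p=(\ell^7)^{1/2}\{\ell(\log p)^2\}^{1/2}=o(m)$. It follows that $|F(\wh q_\alpha)-(1-\alpha)|\le\gamma_m$ for all $\alpha$.

Let $U=F(N^{1/2}|\wh\theta_\cS-\theta_\cS|_\infty)$. Coverage occurs if $U<1-\alpha-\gamma_m$ and fails if $U>1-\alpha+\gamma_m$. By Theorem \ref{tm:1}, the Kolmogorov distance between $U$ and the uniform law on $[0,1]$ tends to zero uniformly in $\Omega$ and $L$. This proves (\ref{eq:goal}). $\hfill\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{tm:3}:} For (i), we use the Hunt--Stein argument to reduce the data to an invariant statistic, and then compute its Fisher information. Now $Y$ has all $n$ rows. Let $n'=n\wedge p$, and let $Q$ be the $n'\times p$ matrix obtained by orthonormalizing the first $n'$ rows. Let $\bar Q$ be $Q$ padded with zero rows to size $n\times p$.

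We can write $Y=T\bar Q$, with $T$ in the group $\mathcal L$ of lower triangular matrices with positive diagonal. For $n\le p$ this is the Gram--Schmidt factorization. For $n>p$, complete that factor by the block row $(Y_*Q^\T,I_{n-p})$, where $Y_*$ contains the last $n-p$ rows of $Y$.

The group $\mathcal L$ is solvable, and hence amenable. So there are random elements $L_i$ of $\mathcal L$ such that the total variation distance between $L_iT_0$ and $L_i$ tends to zero for every fixed $T_0\in\mathcal L$ (see Bondar and Milnes, 1981). Give $\theta$ the prior density $h^{-1}\cos^2\{\pi(\theta-\theta_0)/(2h)\}$ on $[\theta_0-h,\theta_0+h]$, and take $L_i$ independent of $(\theta,Y)$. By dominated convergence, the total variation distance between $(\theta,L_iY)$ and $(\theta,L_i\bar Q)$ tends to zero. We may truncate any estimator to the support of the prior, which makes the loss bounded. Its maximal risk is at least its Bayes risk with $\Psi=L_iL_i^\T$. Letting $i\to\infty$, the maximal risk is at least the smallest Bayes risk among estimators based on $Q$.

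The law of $Q$ has a positive density on the compact Stiefel manifold that is smooth in $\theta$ (its likelihood is given by McCullagh, 2008, Section 5). Its score is the conditional expectation of the score of the first $n'$ rows. Let $Z$ be these rows multiplied by $\Omega_\theta^{1/2}$. Along (\ref{eq:path}), the variances of the two independent combinations underlying (\ref{eq:white}) are proportional to $e^{\pm\theta}$. The score of these rows is therefore
\[
(|Zf_+|_2^2-|Zf_-|_2^2)/2=\tr(H_{jk}Z^\T Z).
\]
Write $Z=T_ZQ_Z$ for the Gram--Schmidt factorization, and let $q_t$ be the rows of $Q_Z$. For fixed $\theta$, the matrices $Q$ and $Q_Z$ determine each other. By Bartlett's decomposition, $T_Z$ is independent of $Q_Z$, and $\E(T_Z^\T T_Z)$ is diagonal with entries $w_t=(p-t+1)+(n'-t)$. The score of $Q$ is thus $\sum_tw_tq_t^\T H_{jk}q_t$.

From $\tr H_{jk}=0$ and $\tr H_{jk}^2=1/2$ we get $\E(q_t^\T H_{jk}q_t)^2=1/\{p(p+2)\}$. Complete the $q_t$ to a uniformly distributed orthonormal basis. The $p$ quadratic forms are then exchangeable and sum to zero, so each cross moment equals $-1/\{(p-1)p(p+2)\}$. Since $\sum w_t=n'p$ and $\sum w_t^2=n'p^2+n'(n'^2-1)/3$, the Fisher information is
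\begin{equation}\label{eq:info}
\frac{p\sum w_t^2-(\sum w_t)^2}{(p-1)p(p+2)}=\frac{n'\{p^2-n'p+(n'^2-1)/3\}}{(p-1)(p+2)}\le\nu(n').
\end{equation}
The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by the reciprocal of the sum of this information and that of the prior. The latter is $\pi^2/h^2$, which proves (i).

For (ii), (\ref{eq:mart}) and the calculation (\ref{eq:info}) with $m$ in place of $n'$ give $\E\{\tr(H_{jk}M)\}^2\le N$. Outside the event of Proposition \ref{pro:1}, the error is at most $C\log p$ because of the truncation. Hence
\[
\{\E(\wh\theta_{jk}-\theta_{jk})^2\}^{1/2}\le N^{-1/2}+Cs\ve^2+Cp^{-1}\log p=\{1+o(1)\}N^{-1/2}.
\]
So $N_*$ times the minimax risk has upper limit at most $(1-\eta^3)^{-1}$, and $\eta$ is arbitrary. For the reverse inequality, apply (i) to the path through $\Omega=I_p$, with $\theta_0=0$ and $h=\log K$. This path satisfies Conditions \ref{as:eig} and \ref{as:sparse}, and $N_*\to\infty$. $\hfill\Box$

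\bigskip

\noindent{\bf Proof of Corollary \ref{cy:1}:} The statement about size follows from Theorem \ref{tm:2}. The components of $\wh\xi$ have variance at most one, so a union bound gives
\begin{equation}\label{eq:q}
\wh q_\alpha\le\{2\log(2r/\alpha)\}^{1/2}.
\end{equation}
At a pair maximizing $|\theta_{jk}|$, Theorem \ref{tm:1} with $r=1$ gives $N^{1/2}(\wh\theta_{jk}-\theta_{jk})=O_p(1)$. The statement about power follows. $\hfill\Box$

\bigskip

\noindent{\bf Proof of Corollary \ref{cy:2}:} Theorem \ref{tm:2} is uniform in $\alpha$, so $\theta_\cS\in\mathcal C_{\cS,\alpha}$ with probability tending to one. On this event no pair outside $\mathcal M_0$ is selected, and every pair with $N^{1/2}|\theta_{jk}|>2\wh q_\alpha$ is selected. By (\ref{eq:q}) and $2r\le p^2$, we have $\wh q_\alpha\le\{2+o(1)\}(\log p)^{1/2}$. Hence all of $\mathcal M_0$ is selected. $\hfill\Box$

\section*{References}
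\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Bondar, J. V. and Milnes, P. (1981). Amenability: a survey for statistical applications of Hunt--Stein and related conditions on groups. {\sl Z. Wahrsch. Verw. Gebiete}, 57, 103--128.
\item Chang, J., Qiu, Y., Yao, Q. and Zou, T. (2018). Confidence regions for entries of a large precision matrix. {\sl Journal of Econometrics}, 206, 57--82.
\item Chen, X. and Liu, W. (2019). Graph estimation for matrix-variate Gaussian data. {\sl Statistica Sinica}, 29, 479--504.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. {\sl The Annals of Statistics}, 41, 2786--2819.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. {\sl Probability Theory and Related Fields}, 162, 47--70.
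\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. {\sl Bernoulli}, 1, 59--79.
\item Hoff, P. D. (2016). Limitations on detecting row covariance in the presence of column covariance. {\sl Journal of Multivariate Analysis}, 152, 249--258.
\item Jia, J. and Rohe, K. (2015). Preconditioning the Lasso for sign consistency. {\sl Electronic Journal of Statistics}, 9, 1150--1172.
\item Liu, W. (2013). Gaussian graphical model estimation with false discovery rate control. {\sl The Annals of Statistics}, 41, 2948--2978.
\item Liu, Z., Bong, H., Ren, Z., Smith, M. A. and Kass, R. E. (2024). Simultaneous inference in multiple matrix-variate graphs for high-dimensional neural recordings. arXiv:2410.15530.
\item McCullagh, P. (2008). Marginal likelihood for parallel series. {\sl Bernoulli}, 14, 593--603.
\item Meinshausen, N. and B\"uhlmann, P. (2006). High-dimensional graphs and variable selection with the Lasso. {\sl The Annals of Statistics}, 34, 1436--1462.
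\item Raskutti, G., Wainwright, M. J. and Yu, B. (2010). Restricted eigenvalue properties for correlated Gaussian designs. {\sl Journal of Machine Learning Research}, 11, 2241--2259.
\item Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. {\sl The Annals of Statistics}, 43, 991--1026.
\item Vershynin, R. (2018). {\sl High-Dimensional Probability}. Cambridge University Press.
\item Xia, Y. and Li, L. (2017). Hypothesis testing of matrix graph model with application to brain connectivity analysis. {\sl Biometrics}, 73, 780--791.
\item Yuan, M. (2010). High dimensional inverse covariance matrix estimation via linear programming. {\sl Journal of Machine Learning Research}, 11, 2261--2286.
\item Zhai, P. S., Kolar, M. and Wu, W. B. (2026). Simultaneous inference for covariance and precision matrices of long-range dependent time series. arXiv:2604.16219.
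\item Zhou, S. (2014). Gemini: graph estimation with matrix variate normal instances. {\sl The Annals of Statistics}, 42, 532--562.
\end{list}

\end{document}
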